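\documentclass[a4paper,11pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\tc}{tc}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\subset}{\subseteq}

\title{Asymptotically optimal monochromatic cycle partitions\\ of dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kor\'andi, Lang, Letzter and Pokrovskiy proved that every large $r$-edge-coloured graph on $n$ vertices with minimum degree $n/2+1200r\log n$ can be partitioned into $O(r^2)$ monochromatic cycles. We determine asymptotically how the number of cycles depends on the minimum degree, a problem raised by Letzter and by Pokrovskiy. For minimum degree $(1-\delta)n$ with fixed $0<\delta<1/2$ the answer is $(1+o(1))\,r^2/(2(1-\delta))$, and at the threshold it is $(1+o(1))\,r^2$. We also show that for all $\delta$ bounded away from $1/2$, even if $\delta$ depends on $r$, the problem reduces to covering by monochromatic trees, at the cost of two colours and $O(r\log r)$ cycles.
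\end{abstract}

\section{Introduction}

How many monochromatic cycles does it take to partition the vertices of an edge-coloured graph?\footnote{The empty set, single vertices and edges count as cycles. All other cycles are called \emph{proper}.} For complete graphs with $r$ colours, Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP} showed that $O(r^2\log r)$ cycles suffice, and conjectured that $r$ is enough. This is true for $r=2$ by a theorem of Bessy and Thomass\'e~\cite{BT}, but Pokrovskiy~\cite{Pok14} found counterexamples for all $r\ge3$. Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS} lowered the upper bound to $100r\log r$ for large complete graphs, and Li and Wang~\cite{LW} recently showed that $(1-o(1))r\log\log r$ cycles can be necessary. The survey~\cite{Gya} describes many related problems.

Much of the later work concerns large $n$-vertex host graphs of high minimum degree. For two colours, Letzter~\cite{Let} proved that two cycles suffice at minimum degree $3n/4$, building on~\cite{BBGGS,DN}, and Allen, B\"ottcher, Lang, Skokan and Stein~\cite{ABLSS} proved that three suffice at $(2/3+o(1))n$. For general $r$, the threshold was located by Kor\'andi, Lang, Letzter and Pokrovskiy~\cite{KLLP}. They showed that minimum degree $n/2+1200r\log n$ gives a partition into $10^7r^2$ cycles, whereas at $n/2+\log n/(16\log\log n)$ there is no bound in terms of $r$. They also constructed graphs of minimum degree $(1-4\eps)n$ that need $\eps^2(r-1)^2/4$ cycles.

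This leaves the question, posed by Letzter~\cite{Let} and Pokrovskiy~\cite{Pok23} and repeated in~\cite{ABLSS}, of how the number of cycles depends on the minimum degree. For an edge-coloured graph $G$, let $\cp(G)$ be the least number of monochromatic cycles that partition $V(G)$, and let $\tc(G)$ be the least number of monochromatic trees that cover $V(G)$. Define
\[
\cp_r(\delta)=\limsup_{n\to\infty}\,\max_G\,\cp(G),
\]
where $G$ ranges over the $r$-edge-coloured graphs with $n$ vertices and minimum degree at least $(1-\delta)n$. Define $\tc_r(\delta)$ in the same way, so that $\tc_r(\delta)\le\cp_r(\delta)$. Writing $L=\log(1/\delta)$, Di Braccio and Patel~\cite{DP} proved that for $0<\delta<1/2$,
\begin{equation}\label{eq:DP}
\tc_r(\delta)=\Omega\big(r\lceil r/L\rceil\big)\qquad\text{and}\qquad \cp_r(\delta)=O\big(r\log r\cdot\lceil r/L\rceil\big).
\end{equation}
For fixed $\delta$, these results place $\cp_r(\delta)/r^2$ between an absolute constant and a function that vanishes as $\delta\to0$. Our main result answers the question asymptotically for every fixed $\delta$.

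\begin{thm}\label{thm:main}
For every fixed $0<\delta<1/2$, as $r\to\infty$,
\[
\cp_r(\delta)=(1+o(1))\,\frac{r^2}{2(1-\delta)}.
\]
\end{thm}

In particular, the coefficient of $r^2$ does not vanish as $\delta\to0$. Raising the minimum degree from $0.501n$ to $0.999n$ only about halves the number of cycles, although large complete graphs need just $O(r\log r)$. At the other end, the formula extends to the threshold.

\begin{thm}\label{thm:threshold}
Let $\eps>0$, let $r$ be sufficiently large in terms of $\eps$, and let $n$ be sufficiently large in terms of $r$. Then every $r$-edge-coloured graph on $n$ vertices with minimum degree at least $n/2+1200r\log n$ has a partition into at most $(1+\eps)r^2$ monochromatic cycles.
\end{thm}

By Theorem~\ref{thm:main}, this is the asymptotically optimal form of the main theorem of~\cite{KLLP}. The upper bound in Theorem~\ref{thm:main} comes from a more general result, which says that partitioning into cycles is hardly more expensive than covering by trees. It allows $\delta$ to depend on $r$, and it holds for every $n$.

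\begin{thm}\label{thm:reduction}
For every $\mu>0$ there is a constant $C$ such that the following holds for all $r\ge2$, $n\ge1$ and $0<\delta\le1/2-\mu$. If $G$ is an $r$-edge-coloured graph on $n$ vertices with minimum degree at least $(1-\delta)n-1$, then
\[
\cp(G)\le\min\Big\{\frac{r^2}{2(1-\delta)},\ \tc_{r+2}(\delta)\Big\}+Cr\log r.
\]
\end{thm}

Thus $\tc_r(\delta)\le\cp_r(\delta)\le\tc_{r+2}(\delta)+Cr\log r$. By~\eqref{eq:DP}, the error term is of lower order whenever $L=o(r/\log r)$, and by~\cite{LW} it cannot be replaced by $O(r)$. Combining Theorem~\ref{thm:reduction} with the upper bound on $\tc_r(\delta)$ in~\cite{DP} improves~\eqref{eq:DP} to $\cp_r(\delta)=O\big(r\log r+(r^2/L)\log(1+r/L)\big)$ for $\delta\le1/2-\mu$.

The lower bound in Theorem~\ref{thm:main} already holds for tree covers, and hence also for paths.

\begin{thm}\label{thm:trees}
For every fixed $0<\delta<1$, we have $\tc_r(\delta)=(1+o(1))\,r^2/(2(1-\delta))$ as $r\to\infty$.
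\end{thm}

We do not determine $\tc_r(\delta)$ when $\delta$ tends to zero quickly with $r$.

\section{Overview}

The leading term comes from a bipartite problem. Suppose that every vertex of a set $B$ is adjacent to all but a $\delta$-fraction of a set $A$, and let $h_r(\delta)$ be the number of monochromatic components needed to cover $B$ in the worst case. A theorem of Lov\'asz on fractional covers gives $h_r(\delta)\le r^2/(2(1-\delta))$, and a random construction shows that this is asymptotically sharp. The main task is to show that a cycle partition costs only $O(r\log r)$ more.

We first set aside an absorber $Z$ that makes almost all vertices \emph{cheap}, in the sense that $Z$ together with any small set of cheap vertices can be partitioned into $O(r\log r)$ cycles. The set $B$ of remaining vertices is tiny. After deleting a few vertices, we can imitate each component of a cover of $B$ by a single cycle, so $B$ is covered by essentially $h_r(\delta)+O(r\log r)$ cycles. A greedy process then covers almost all of what is left, and $Z$ absorbs the rest. The regularity lemma is not used. All losses are polynomial in $r$, which is why the greedy process needs only $O(r\log r)$ cycles.

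This works unless $G$ is nearly bipartite. In that case we use a different absorber, and we keep a few vertices with many neighbours on both sides in order to restore the balance after $B$ has been covered.

\section{Preliminaries}

The lemmas of this section are proved in Appendix~\ref{app}.

\subsection{Notation}

An \emph{$r$-coloured} graph has its edges coloured with $[r]=\{1,\dots,r\}$, where $r\ge2$. We write $N_i(v)$ and $\deg_i(v)$ for the neighbourhood and degree of $v$ in colour $i$. A \emph{component} is a connected component of a colour class that contains at least one edge. In a bipartite graph, edges and proper cycles are called \emph{balanced} cycles, as they have equally many vertices in both parts.

Logarithms are natural, and $a\ll b$ means that $a$ is sufficiently small in terms of $b$. Implicit constants may depend on the parameters $\beta,\eps,\eta,\mu,\nu$, but never on $r$, $n$ or $\delta$.

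\subsection{Random sampling}

We use two standard bounds (see~\cite[Chapter 2]{JLR}). By Chernoff's bound, a sum of independent indicators with mean $\lambda$ is less than $(1-a)\lambda$ with probability at most $e^{-a^2\lambda/2}$. By Azuma's inequality, if $U$ is a uniformly random $m$-subset of a set, and $f(U)$ changes by at most $c$ when one element of $U$ is exchanged, then
\begin{equation}\label{eq:azuma}
\Pr[f(U)\le\E f(U)-t]\le e^{-t^2/(2mc^2)}.
\end{equation}

\subsection{Greedy cycle covers}

\begin{lem}\label{lem:long}
An $r$-coloured graph with $N$ vertices and $e\ge1$ edges contains a monochromatic edge or proper cycle with at least $e/(rN)$ vertices.
\end{lem}

\begin{cor}\label{cor:greedy}
Let $\beta>0$ and $t\ge2$. Let $H$ be an $r$-coloured bipartite graph with parts $A,B$ in which every vertex of $B$ has at least $\beta|A|+|B|$ neighbours. Then $O(r\log t)$ disjoint monochromatic balanced cycles cover all but at most $|B|/t$ vertices of $B$.
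\end{cor}

The next notion is a version of the robustly $2$-matchable graphs of type 1 from~\cite{KLLP}.

\begin{defn}
For $0<\nu\le1/10$, a graph on $n$ vertices is \emph{$\nu$-robust} if it has minimum degree at least $(1/2-\nu/100)n$ and every set of at least $(1/2-\nu)n$ vertices spans at least $\nu n^2$ edges.
\end{defn}

\begin{lem}[Almost covers]\label{lem:almost}
For every $0<\nu\le1/10$ there is a constant $C$ such that the following holds whenever $n\ge2$ and $C\log n\le\ell\le n$.
\begin{enumerate}[\upshape(a)]
\item In an $r$-coloured $\nu$-robust graph on $n$ vertices, $O(r\log(2n/\ell))$ disjoint monochromatic cycles cover all but at most $\ell$ vertices.
\item In an $r$-coloured bipartite graph with parts of size $n$ and minimum degree at least $0.99n$, there are $O(r\log(2n/\ell))$ disjoint monochromatic balanced cycles that cover all but at most $\ell$ vertices of each part.
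\end{enumerate}
\end{lem}

\subsection{Covers by components}

For $0<\delta<1$, let $h_r(\delta)$ be the least $t$ with the following property. Whenever $H$ is an $r$-coloured bipartite graph with parts $A\ne\emptyset$ and $B$, and every vertex of $B$ has at least $(1-\delta)|A|$ neighbours, $B$ can be covered by at most $t$ components of $H$. Clearly $h_r$ is non-decreasing.

The first lemma is a consequence of Lov\'asz's theorem~\cite{Lov} that $\tau\le r\tau^*/2$ for $r$-partite $r$-uniform hypergraphs. The second refines a construction used in~\cite{BKS,KLLP}.

\begin{lem}\label{lem:lovasz}
We have $h_r(\delta)\le r^2/(2(1-\delta))$.
\end{lem}

\begin{lem}\label{lem:htc}
We have $h_r(\delta)\le\tc_{r+2}(\delta)$. If $\delta\le1/2$, then even $h_r((1+r^{-3})\delta)\le\tc_{r+2}(\delta)$.
\end{lem}

\section{Main proof}

Our upper bounds follow from the next two results.

\begin{thm}\label{thm:robust}
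Let $1/r\ll\nu$ and $2^{-r-2}\le\delta\le1/2$. Every $r$-coloured $\nu$-robust graph $G$ on $n$ vertices with minimum degree at least $(1-\delta)n-1$ satisfies
$\cp(G)\le h_r((1+r^{-3})\delta)+O(r\log r)$.
\end{thm}

\begin{thm}\label{thm:extremal}
Let $1/n\ll1/r\ll\nu\ll\eps\ll1$. Let $G$ be an $r$-coloured graph on $n$ vertices with minimum degree at least $n/2+1200r\log n$ that is not $\nu$-robust. Then $\cp(G)\le(1+12\eps)r^2$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:threshold} and~\ref{thm:reduction}]
For large $r$ and $\delta\le1/2$, Lemma~\ref{lem:lovasz} gives
\begin{equation}\label{eq:hbound}
h_r((1+r^{-3})\delta)\le\frac{r^2}{2(1-\delta)}+1.
\end{equation}
So Theorem~\ref{thm:threshold} follows from Theorem~\ref{thm:extremal} and the case $\delta=1/2$ of Theorem~\ref{thm:robust}.

In Theorem~\ref{thm:reduction} we may assume that $\mu\le1/4$. We may assume that $1/r\ll\mu$, because an $r$-colouring is also an $r_0$-colouring for $r_0\ge r$, and the bound for a fixed $r_0$ can be absorbed into $C$. We may assume that $n\ge r$, as otherwise single vertices suffice. Buci\'c, Kor\'andi and Sudakov~\cite{BKS} proved that $\tc_r(2^{-r})\le r$. So the case $\delta=2^{-r-2}$ gives a bound of $O(r\log r)$, and this settles all smaller $\delta$.

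Now every set of at least $(1/2-\mu/12)n$ vertices induces a graph of minimum degree at least $\mu n/2$, so $G$ is $(\mu/12)$-robust. Theorem~\ref{thm:reduction} follows from Theorem~\ref{thm:robust}, Lemma~\ref{lem:htc} and~\eqref{eq:hbound}. Together with Theorem~\ref{thm:trees}, which is proved in Section~\ref{sec:sharp}, it implies Theorem~\ref{thm:main}.
\end{proof}

Theorem~\ref{thm:extremal} is proved in Section~\ref{sec:extremal}. Theorem~\ref{thm:robust} rests on two lemmas, which are proved in Sections~\ref{sec:cover} and~\ref{sec:absorb}.

\begin{lem}[Covering lemma]\label{lem:cover}
Let $r$ be large and $2^{-r-2}\le\delta\le0.55$. Let $H$ be an $r$-coloured bipartite graph with parts $A,B$ such that $|B|\le|A|/r^{10}$ and every vertex of $B$ has at least $(1-\delta)|A|$ neighbours. Then $B$ can be covered by $h_r((1+r^{-4})\delta)+O(r\log r)$ disjoint monochromatic balanced cycles.
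\end{lem}

\begin{lem}[Absorbing lemma]\label{lem:absorb}
Let $1/r\ll\nu$, and let $G$ be an $r$-coloured $\nu$-robust graph on $n\ge r^{4000}$ vertices. Then there are disjoint sets $Y,Z\subset V(G)$ such that $|Y|\ge(1-r^{-19})n$ and $\cp(G[Z\cup X])=O(r\log r)$ for every $X\subset Y$ with $|X|\le n/r^{3100}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
If $n<r$, use single vertices. If $r\le n<r^{4000}$, apply Lemma~\ref{lem:almost}(a) with $\ell=C\log n$ and use single vertices for the rest. This takes $O(r\log r)$ cycles.

Otherwise, take $Y$ and $Z$ from Lemma~\ref{lem:absorb}, and let $B=V(G)\sm(Y\cup Z)$. Then $|B|\le r^{-19}n$, and each vertex of $B$ has at most $\delta n\le(1+2r^{-19})\delta|Y|$ non-neighbours in $Y$. By Lemma~\ref{lem:cover}, we can cover $B$ by $h_r((1+r^{-3})\delta)+O(r\log r)$ disjoint monochromatic cycles that use exactly $|B|$ vertices of $Y$.

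The uncovered part $Y'$ of $Y$ has at least $(1-2r^{-19})n$ vertices. As $G$ has minimum degree at least $n/2-1$, the graph $G[Y']$ is $(\nu/2)$-robust. We apply Lemma~\ref{lem:almost}(a) to it with $\ell=n/r^{3100}\ge n^{1/5}$. This gives $O(r\log r)$ further cycles and leaves a set $X\subset Y$ of size at most $n/r^{3100}$. Finally, $Z\cup X$ can be partitioned into $O(r\log r)$ monochromatic cycles.
\end{proof}

\section{The covering lemma}\label{sec:cover}

Let $H$ be an $r$-coloured bipartite graph with parts $A,B$. To \emph{$\gamma$-prune} $H$ is to delete the edges of colour $i$ at $x$ for all $x\in B$ and $i\in[r]$ with $\deg_i(x)<\gamma|A|$. Each vertex of $B$ loses at most $r\gamma|A|$ edges.

The next lemma turns components into cycles at a rate of one for one. The use of large common neighbourhoods goes back to~\cite{EGP}, and the connecting hubs of~\cite{DP} serve a purpose similar to that of our layers.

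\begin{lem}[Linking]\label{lem:link}
Let $0<\gamma\le1/2$, and let $H$ be a $\gamma$-pruned $r$-coloured bipartite graph with parts $A,B$, where $|A|\ge2000r/\gamma^6$. Then there is a set $K\subset A\cup B$ of size at most $200r/\gamma^4$ with the following property. If $X\subset B\sm K$ has size at most $\gamma^2|A|/20$ and is covered by $t$ components of $H-K$, then $X$ is covered by at most $t$ disjoint monochromatic proper cycles of $H[A\cup K\cup X]$.
\end{lem}

\begin{proof}
Let $a=\lceil2/\gamma\rceil\le3/\gamma$, and let $B_i$ be the set of vertices of $B$ that have an edge of colour $i$. Two vertices of $B_i$ are \emph{$i$-close} if they have at least $\gamma^2|A|/5$ common neighbours in colour $i$. Among any $a$ vertices of $B_i$, some two are $i$-close. Otherwise their neighbourhoods would cover at least $\big(a\gamma-\binom a2\gamma^2/5\big)|A|>|A|$ vertices.

The set $K$ will be the union of $ra$ disjoint \emph{layers}, $a$ for each colour, each of size at most $2a^3$. Hence $|K|\le200r/\gamma^4\le\gamma^2|A|/10$. In particular, two $i$-close vertices always have at least $\gamma^2|A|/10$ common neighbours in colour $i$ outside the layers built so far.

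To build a layer of colour $i$, let $F$ be the graph of colour $i$ with all earlier layers deleted. Let $I$ be a maximal subset of $B_i\cap V(F)$ with no two $i$-close vertices, so $|I|<a$. For every two vertices of $I$ that are connected in $F$, choose a shortest path between them in $F$. If $y_0,y_1,\dots$ are the vertices of $B$ along this path, then no two of $y_0,y_2,y_4,\dots$ have a common neighbour in $F$. So no two of them are $i$-close, and the path has fewer than $4a$ vertices. The layer consists of $I$ and these paths, and has size at most $a+4a\binom a2\le2a^3$.

Suppose that $x,y\in B\sm K$, possibly equal, lie in the same component of colour $i$ of $H-K$. Then every layer of colour $i$ \emph{links} $x$ to $y$, meaning that it contains a path of colour $i$, possibly a single vertex, from a vertex $i$-close to $x$ to a vertex $i$-close to $y$. Indeed, by maximality $x$ and $y$ are $i$-close to vertices $x',y'\in I$, and these are connected in $F$.

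Now let $X$ be as in the statement, and assign each of its vertices to one of the $t$ components that contains it. For each of these components, of colour $i$ say, split the assigned vertices into as few sequences as possible in which consecutive vertices are $i$-close. No two sequences of colour $i$ start at $i$-close vertices. Within a component this follows from minimality, and $i$-close vertices cannot lie in different components. So there are fewer than $a$ sequences of colour $i$, and we can give each its own layer of colour $i$.

Arrange the sequences of each component cyclically, and use the layer of each sequence to link its last vertex to the first vertex of the next one. To obtain cycles, it remains to insert a common neighbour between at most $2|X|\le\gamma^2|A|/10$ close pairs. These neighbours can be chosen to be distinct vertices of $A\sm K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
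We choose the cycles in rounds. At any time, $A'$ and $B'$ denote the uncovered parts of $A$ and $B$, and $\rho=|B'|/|A|\le r^{-10}$. As all cycles are balanced, $|A'|\ge(1-r^{-10})|A|$. So each vertex of $B$ has at most $\delta_1|A'|$ non-neighbours in $A'$, where $\delta_1=(1+2r^{-10})\delta$.

\begin{claim}\label{cl:round}
With at most $r$ further cycles, we can multiply $|B'|$ by at most $\delta_1+\rho^{1/3}$.
\end{claim}

\begin{proof}
We use dependent random choice. Let $b=|B'|$, and let $\Gamma_i$ be the graph on $B'$ in which two vertices are adjacent if they have at least $b$ common neighbours in $A'$ in colour $i$. Choose $v\in A'$ uniformly at random, and let $p_i$ be the number of non-edges of $\Gamma_i$ inside $N_i(v)$. Each non-edge lies in $N_i(v)$ with probability at most $b/|A'|\le2\rho$, so $\E p_i\le\rho b^2$.

A graph with $p$ non-edges has a cycle that misses at most $6\sqrt p$ vertices. This is clear for $p=0$. Otherwise, delete the at most $2\sqrt p$ vertices with more than $\sqrt p$ non-neighbours. What remains is Hamiltonian by Dirac's theorem, unless it has fewer than $2\sqrt p+2\le4\sqrt p$ vertices.

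Take such a cycle in $\Gamma_i[N_i(v)\cap B']$ for each $i$. These cycles are disjoint, and the expected number of vertices of $B'$ that they miss is at most $(\delta_1+6r\sqrt\rho)b\le(\delta_1+\rho^{1/3})b$. Fix a choice of $v$ that achieves this. We obtain balanced cycles of $H$ by inserting common neighbours from $A'$ between consecutive vertices, or by attaching a neighbour if the cycle is a single vertex. At most $b$ vertices are added, so they can be chosen to be distinct.
\end{proof}

Let $\gamma=\delta/r^6$.

\begin{claim}\label{cl:shrink}
With $O(r\log r)$ further cycles, we can multiply $|B'|$ by at most $\gamma^{10}$.
\end{claim}

\begin{proof}
Apply Claim~\ref{cl:round} repeatedly. While $\rho^{1/3}>\delta/4$, we have $\delta_1+\rho^{1/3}\le6\rho^{1/3}\le\rho^{1/4}$, so each round multiplies $\log(1/\rho)$ by at least $5/4$. As $\log(1/\delta)=O(r)$, this phase lasts $O(\log r)$ rounds. After that, each round multiplies $|B'|$ by at most $4\delta/3\le\sqrt\delta<3/4$. So twenty rounds gain a factor of $\delta^{10}$, and $O(\log r)$ more gain a factor of $r^{-60}$.
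\end{proof}

By Claim~\ref{cl:shrink}, we can reach $|B'|\le\gamma^{10}|A|$. If $B'$ is empty we are done, so assume that $|A|\ge\gamma^{-10}$. Let $H'$ be obtained by $\gamma$-pruning $H[A'\cup B']$, and take $K$ from Lemma~\ref{lem:link}. Then $|K|\le\gamma^{-5}\le2\gamma^5|A'|$. In $H'-K$, the fraction of $A'\sm K$ that is not adjacent to a given vertex of $B'\sm K$ is at most
\[
\frac{\delta_1+r\gamma}{1-2\gamma^5}\le(1+r^{-4})\delta.
\]
Hence $B'\sm K$ is covered by $h_r((1+r^{-4})\delta)$ components of $H'-K$, and by Lemma~\ref{lem:link} it is covered by at most as many disjoint monochromatic proper cycles. At most $\gamma^{-5}$ vertices of $B$ remain, and one more application of Claim~\ref{cl:shrink} covers them all.
\end{proof}

\section{The absorbing lemma}\label{sec:absorb}

Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP} used a cycle of monochromatic triangles as an absorber. Our graphs need not contain any monochromatic triangle, so we start from a substitute that uses up to three colours.

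\begin{lem}[Seeds]\label{lem:seed}
Let $r$ be large, let $G$ be an $r$-coloured graph on $n\ge r^{3000}$ vertices, and let $m=\lfloor n/r^{3000}\rfloor$. Suppose that $W\subset V(G)$ and that at least $n^3/r$ ordered triples $(x,u,v)$ with $x\in W$ span a triangle. Then there are disjoint sets $A\subset W$ and $Z$ of non-isolated vertices, with $|A|=m$ and $|Z|=8m$, such that $\cp(G[Z\cup S])\le4$ for every $S\subset A$.
\end{lem}

\begin{proof}
There are colours $c_1,c_2,c_3$ and a set $\mathcal T$ of at least $n^3/r^4$ of these triples in which $xu$, $xv$ and $uv$ have colours $c_1$, $c_2$ and $c_3$, respectively. Let $\mathcal F$ be the family of $27$-tuples of vertices, written as three groups of nine, such that every choice of one entry from each group gives a triple in $\mathcal T$. Three applications of Jensen's inequality give $|\mathcal F|\ge(r^{-4})^{729}n^{27}$.

A \emph{line} is a set of $n$ tuples that agree in all but one fixed position. As long as some line contains at least one but fewer than $9m$ tuples of $\mathcal F$, delete these tuples. In total we delete at most $27n^{26}\cdot9m<r^{-2916}n^{27}$ tuples. So a non-empty family remains, in which any entry of any tuple can take at least $9m$ values while the other entries are kept fixed.

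Start from any tuple of this family. For $j=1,\dots,3m$, replace the entries in position $j$ modulo $9$ of the three groups, one at a time, by vertices $x_j,u_j,v_j$. We can do this while staying in the family and never choosing a vertex twice. Whenever $|j-l|\le8$, the vertices with indices $j$ and $l$ appear in a common tuple. So $x_ju_l$, $x_jv_l$ and $u_jv_l$ are edges of colours $c_1$, $c_2$ and $c_3$, respectively.

For $t\in[m]$, let $X_t=\{x_{3t-2},x_{3t-1},x_{3t}\}$, and define $U_t$ and $V_t$ similarly. Let $A=\{x_{3t}:t\in[m]\}$, and let $Z$ consist of the other $8m$ chosen vertices. Given $S\subset A$, list the vertices $x_j$ in $Z\cup S$ in order, and split the list into consecutive pairs. If the last vertex is left over, it forms a cycle by itself.

Each $X_t$ contributes two or three consecutive terms of the list, so it contains the second vertex of one or two pairs. The first vertices of these pairs lie in $X_{t-1}\cup X_t$. Match the first vertices into $U_t$ and the second vertices into $V_t$, and then match the remaining vertices of $U_t$ to those of $V_t$. This gives three matchings, of colours $c_1$, $c_2$ and $c_3$, each of which has at least one edge for every $t$.

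List the edges of one matching in order of $t$ as $p_1q_1,\dots,p_kq_k$, where the $p_i$ are of one type ($x$, $u$ or $v$) and the $q_i$ are of the other. The indices in consecutive edges differ by at most $8$, so $p_iq_{i+1}$ and $q_ip_{i+1}$ are edges of the same colour as the matching. The paths $p_1q_2p_3\dots$ and $q_1p_2q_3\dots$, together with $p_1q_1$ and $p_kq_k$, form a monochromatic cycle that spans the matching.
\end{proof}

The next lemma passes the flexibility of a set $A$ on to almost all vertices with many neighbours in it.

\begin{lem}[Extension]\label{lem:extend}
Let $1/r\ll\beta$. Let $H$ be an $r$-coloured bipartite graph with parts $A,B$, where $|A|\ge r^{20}$ and every vertex of $B$ has at least $\beta|A|$ neighbours. Then there are disjoint sets $K,Y\subset B$, with $|K|\le r^{10}$ and $|B\sm Y|\le r^{-20}|B|+r^{10}$, such that the following holds. For every $X\subset Y$ with $|X|\le|A|/r^5$, the set $X\cup K$ can be covered by $O(r\log r)$ disjoint monochromatic balanced cycles of $H[A\cup K\cup X]$.
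\end{lem}

\begin{proof}
Let $H'$ be obtained by $r^{-2}$-pruning $H$. Let $K'$ be the set given by Lemma~\ref{lem:link}, so that $|K'|\le r^{10}$, and put $K=K'\cap B$. In $H'-K'$, every vertex of $B\sm K$ has at least $\beta|A|/2$ neighbours. So we can greedily choose $\lceil(40/\beta)\log r\rceil$ vertices of $A\sm K'$ whose neighbourhoods in $H'-K'$ cover all but an $r^{-20}$-fraction of $B\sm K$. Let $Y$ be the union of these neighbourhoods. Each chosen vertex lies in at most $r$ components, so $Y$ is covered by $O(r\log r)$ components of $H'-K'$.

Given $X$, Lemma~\ref{lem:link} covers it by $O(r\log r)$ cycles, which use at most $|X|+|K|$ vertices of $A$. Each uncovered vertex of $K$ still has at least $\beta|A|/2+|K|$ unused neighbours. So Corollary~\ref{cor:greedy} with $t=r^{11}$ covers the rest of $K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Let $m=\lfloor n/r^{3000}\rfloor$. Start with $U=V(G)$, and repeat the following step for $i=1,2,\dots$ while $|U|\ge n/4$.

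Let $W$ be the set of vertices with at least $|U|/4$ neighbours in $U$. Double counting gives $|W|\ge n/5$. As $G$ is $\nu$-robust, every neighbourhood spans at least $\nu n^2$ edges. So we can apply Lemma~\ref{lem:seed} after deleting the edges that meet earlier seeds, and we obtain a seed $(Z_i,A_i)$ with $A_i\subset W$ that is disjoint from the earlier ones. By double counting again, the set $B_i$ of vertices in $U$ with at least $m/8$ neighbours in $A_i$ has size at least $|U|/8$. Remove $B_i$ from $U$.

This process stops after at most $11$ steps. Remove the vertices of all seeds from the sets $B_i$, and apply Lemma~\ref{lem:extend} to each pair $(A_i,B_i)$ to obtain $K_i$ and $Y_i$. Let $Y^*=\bigcup_iY_i$ and $Z^*=\bigcup_i(Z_i\cup A_i\cup K_i)$. Then $|Y^*|\ge0.7n$, and
\begin{equation}\label{eq:first}
\cp(G[Z^*\cup X])=O(r\log r)\qquad\text{for every $X\subset Y^*$ with $|X|\le m/r^5$.}
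\end{equation}
Indeed, for each $i$ we cover $(X\cap Y_i)\cup K_i$ using vertices of $A_i$, and then we partition $Z_i$ and the rest of $A_i$ into four cycles.

Every vertex of $G$ has at least $|Y^*|/6$ neighbours in $Y^*$. By~\eqref{eq:azuma}, there is a set $A\subset Y^*$ of size $\lfloor m/r^5\rfloor\ge n^{1/5}$ in which every vertex of $G$ has at least $|A|/8$ neighbours. Apply Lemma~\ref{lem:extend} to $A$ and $V(G)\sm(Z^*\cup A)$ to obtain $K$ and $Y$, and let $Z=Z^*\cup A\cup K$. Then $|Y|\ge(1-r^{-19})n$. Given $X\subset Y$ with $|X|\le n/r^{3100}\le|A|/r^5$, we cover $X\cup K$ using vertices of $A$, and apply~\eqref{eq:first} to the rest of $A$.
\end{proof}

\section{Nearly bipartite graphs}\label{sec:extremal}

In this section we prove Theorem~\ref{thm:extremal}. Let $G$ be as in its statement, and choose $\eta$ with $\nu\ll\eta\ll\eps$. We need three known results.

\begin{thm}[Bondy--Simonovits~\cite{BS}, see also~\cite{KLLP}]\label{thm:BS}
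If $\ell\ge\log n$ is even, then every graph with at most $n$ vertices and average degree at least $100\ell$ contains a cycle of length $\ell$.
\end{thm}

\begin{thm}[Pippenger~\cite{Pip}]\label{thm:super}
For every $m$ there is an acyclic digraph with $O(m)$ vertices and maximum degree $O(1)$, with $m$ sources called inputs and $m$ sinks called outputs, in which any $k$ inputs can be joined to any $k$ outputs by $k$ disjoint paths, for every $k\le m$.
\end{thm}

\begin{thm}[Fox--Sudakov~\cite{FS}]\label{thm:FS}
Let $J$ be a bipartite graph of maximum degree $\Delta\ge1$, and let $d>0$. Every graph with $N\ge8\Delta d^{-\Delta}|V(J)|$ vertices and at least $d\binom N2$ edges contains $J$.
\end{thm}

The first lemma adapts the structural theorem of~\cite{KLLP}. The difference is that vertices with many neighbours on both sides are not assigned to either side.

\begin{lem}\label{lem:structure}
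The vertices of $G$ can be partitioned into $O(r)$ monochromatic cycles and sets $X,Y,S$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item The sizes of $X$ and $Y$ are within $\eta n$ of $n/2$, and at most $\eta n^2$ pairs in $X\times Y$ are non-adjacent. Every vertex of $X$ has at least $(1/2-2\eps)n$ neighbours in $Y$, and vice versa.
\item Every vertex of $S$ has at least $\eps^2n/2$ neighbours in each of $X$ and $Y$.
\item $\big||X|-|Y|\big|\le(1-\eps/4)|S|+2$.
\end{enumerate}
\end{lem}

\begin{proof}
As $G$ is not $\nu$-robust, some set $P$ of $\lfloor n/2\rfloor$ vertices spans at most $2\nu n^2$ edges. Let $Q=V(G)\sm P$. By the minimum degree, at most $5\nu n^2$ pairs in $P\times Q$ are non-adjacent. From now on, the roles of $P$ and $Q$ are symmetric.

A vertex \emph{sees} $P$ or $Q$ if it has at least $(1/2-\eps)n$ neighbours there. All but at most $20\nu n/\eps$ vertices see the opposite part. Let $S$ consist of the vertices that see neither part. These have at least $\eps n$ neighbours in both. Split the other vertices into a set $X$ of vertices that see $Q$ and a set $Y$ of vertices that see $P$, keeping each vertex of $P$ in $X$ and each vertex of $Q$ in $Y$ where possible.

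While one of $X,Y$ exceeds the other in size by at least two and contains a vertex that sees both parts, move that vertex across. We may then assume that $k=|X|-|Y|\ge0$. Next, while (c) fails and some vertex of $X$ has at least $\eps^2n$ neighbours in $P$, move that vertex to $S$ and update $k$. These changes, and those below, affect at most $\eta n/10$ vertices in total. So (a) and (b) hold throughout.

Suppose that (c) still fails. Then $G[X]$ has maximum degree at most $2\eps^2n$. No vertex of $S$ sees $P$, so each has at most $(1-\eps)|X|$ neighbours in $X$. Every vertex of $X$ has at least $(k+|S|)/2+1200r\log n$ neighbours in $X\cup S$. Since $k>(1-\eps/4)|S|$, the average degree of $G[X]$ is at least
\[
\frac{k+|S|}2-(1-\eps)|S|+1200r\log n\ge\frac{\eps k}2+1200r\log n.
\]
It stays above $\eps k/4+1000r\log n$ after the deletion of any $k+3\log n$ or fewer vertices. By Theorem~\ref{thm:BS}, we can therefore keep removing monochromatic cycles of any even length between $\log n$ and $\eps k/(400r)+10\log n$. So for every even $t$ with $\log n\le t\le k+3\log n$, we can cover exactly $t$ vertices of $X$ by $O(r)$ disjoint monochromatic cycles in $G[X]$.

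If $k\ge\log n+2$, take $t=2\lfloor k/2\rfloor$. Otherwise, $G[Y]$ has minimum degree at least $1200r\log n-(k+|S|)/2\ge1000r\log n$. We then remove from $Y$ a monochromatic cycle of even length $\ell\in[\log n,\log n+2]$, and take $t=\ell+2\lfloor k/2\rfloor$. In both cases the remaining parts of $X$ and $Y$ differ in size by at most one.
\end{proof}

Fix such sets $X,Y,S$. The next lemma replaces Lemma~\ref{lem:absorb}. Building an absorber on a bounded-degree template is an idea of Montgomery~\cite{Mon}.

\begin{lem}\label{lem:bipabsorb}
There are an absolute constant $c$ and disjoint sets $X^*\subset X$, $Y^*\subset Y$ and $Z\subset X\cup Y$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item All but at most $5\sqrt\eta\,n$ vertices of $X\cup Y$ lie in $X^*\cup Y^*$, and $\big||Z\cap X|-|Z\cap Y|\big|\le r^{10}$.
\item If $M\subset X^*\cup Y^*$ has size at most $n/r^c$, and $Z\cup M$ has equally many vertices in $X$ and $Y$, then $\cp(G[Z\cup M])=O(r\log r)$.
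\end{enumerate}
\end{lem}

\begin{proof}
Let $m=\lfloor n/r^{c-6}\rfloor$ for a large constant $c$, and take the digraph of Theorem~\ref{thm:super}. We form a bipartite graph $T$. Each vertex $v$ that is not an input or output is replaced by an edge $v^-v^+$. We write $v^+=v$ for inputs and $v^-=v$ for outputs, and each arc $uv$ becomes an edge $u^+v^-$. If we delete equally many inputs and outputs from $T$, then the rest has a perfect matching: use the arcs of disjoint paths between the remaining inputs and outputs, and the edges $v^-v^+$ off these paths.

Let $J$ consist of $T$, a new cycle that contains disjoint edges $a_eb_e$ for $e\in E(T)$ and has no other vertices, and the edges $a_eu^+$ and $b_ev^-$ for each edge $e=u^+v^-$ of $T$. Orienting all edges $a_eb_e$ the same way around the cycle makes $J$ bipartite. It is connected, and has $O(m)$ vertices and bounded degree. After the deletion of equally many inputs and outputs it is still Hamiltonian, because for each edge $e$ of a perfect matching we can replace $a_eb_e$ by $a_eu^+v^-b_e$.

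All but at most $2\sqrt\eta\,n$ vertices of $X\cup Y$ have at most $\sqrt\eta\,n$ non-neighbours on the other side. Among these vertices, some colour has at least $n^2/(5r)$ edges between $X$ and $Y$. By Theorem~\ref{thm:FS}, these edges contain a copy of $J$. Its inputs and outputs form sets $A_X\subset X$ and $A_Y\subset Y$, in some order.

All but at most $2\sqrt\eta\,n$ vertices of $Y$ have at least $m/2$ neighbours in $A_X$. Apply Lemma~\ref{lem:extend} to $A_X$ and those of these vertices that lie outside $J$, obtaining $K_Y$ and $Y^*$. Define $K_X$ and $X^*$ symmetrically, and let $Z=V(J)\cup K_X\cup K_Y$. Then (a) holds. For (b), cover $(M\cap Y)\cup K_Y$ using $A_X$, and cover $(M\cap X)\cup K_X$ using $A_Y$. These cycles are balanced, so they use equally many vertices of $A_X$ and $A_Y$. One more cycle covers the rest of $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
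We extend the cycles of Lemma~\ref{lem:structure} to a partition, leaving $Z$ untouched until the end. Let $D=(X\cup Y)\sm(X^*\cup Y^*\cup Z)$, and note that $|S|\le2\eta n$. The \emph{discrepancy} is the number of uncovered vertices in $X$ minus the number of uncovered vertices in $Y$.

\medskip\noindent\emph{Step 1: covering most of $S$ and $D$.}
Let $b=\lfloor|S|/r^{20}\rfloor$ if $|S|\ge r^{40}$, and let $b=0$ otherwise. Set aside a set $S_0\subset S$ of size $b$. By Lemma~\ref{lem:structure}(c), we can split $S\sm S_0$ into sets $S_X$ and $S_Y$ such that $|X|-|S_X|$ and $|Y|-|S_Y|$ differ by at most two.

Apply Corollary~\ref{cor:greedy} four times with $t=r^{40}$, covering $S_X$ and $D\cap Y$ with the help of $X^*$, and $S_Y$ and $D\cap X$ with the help of $Y^*$. This is possible because all the vertices concerned keep at least $\eps^2n/3$ unused neighbours in the relevant set. We are left with a set $S_1\subset S_X\cup S_Y$ of size at most $b/10$ and a set $D_1\subset D$ of size at most $n/r^{40}$. The discrepancy is at most $|S_1|+2$ in absolute value.

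\medskip\noindent\emph{Step 2: preparing to rebalance.}
By~\eqref{eq:azuma}, there are sets $R_X\subset X^*$ and $R_Y\subset Y^*$, each of $\lfloor\eps n\rfloor$ uncovered vertices, such that every vertex of $S_0$ is adjacent to at least an $(\eps^2/4)$-fraction of each. Apply Lemma~\ref{lem:extend} to $(R_X,S_0)$ to obtain $K_1$ and $S'$, and then to $(R_Y,S')$ to obtain $K_2$ and $S^*$. Let $S_2=S_0\sm(K_1\cup K_2\cup S^*)$. Since $b=0$ or $b\ge r^{20}$, we have
\[
|K_1|+|K_2|+|S_2|=|S_0\sm S^*|\le b/10.
\]

\noindent\emph{Step 3: the expensive cycles.}
Let $B=S_1\cup S_2\cup D_1$, and let $A$ be the set of uncovered vertices in $(X^*\cup Y^*)\sm(R_X\cup R_Y)$. Then $|A|\ge(1-3\eps)n$ and $|B|\le|A|/r^{10}$. Let $H$ consist of the edges between $A$ and $B$ that either meet $S$ or join $X$ to $Y$. Every vertex of $B$ has at least $(1/2-5\eps)|A|$ neighbours in $H$. By Lemmas~\ref{lem:cover} and~\ref{lem:lovasz}, we can cover $B$ by at most
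\[
\frac{r^2}{1-11\eps}+O(r\log r)
\]
disjoint monochromatic balanced cycles of $H$. Away from $S$, these cycles alternate between $X$ and $Y$. So each changes the discrepancy by at most its number of vertices in $S$, and the discrepancy is now at most $2|S_1|+|S_2|+2$ in absolute value.

\medskip\noindent\emph{Step 4: rebalancing.}
Note that $|S^*|\le|R_X|/r^5$. So for any $0\le i\le|S^*|$, we can cover $K_1$ and $i$ vertices of $S^*$ using $R_X$, and $K_2$ and the rest of $S^*$ using $R_Y$, with $O(r\log r)$ cycles. This changes the discrepancy by $|K_2|-|K_1|+|S^*|-2i$. As $|S^*|\ge9b/10$, some choice of $i$ brings its absolute value down to at most two. Taking at most two vertices of $X^*\cup Y^*$ as cycles then makes it zero.

\medskip\noindent\emph{Step 5: finishing.}
Apart from $Z$, the uncovered vertices form sets $X'\subset X^*$ and $Y'\subset Y^*$. These have size at least $n/3$, their sizes differ by at most $r^{10}$, and each of their vertices has at most $3\eps n$ non-neighbours in the other set. Set aside at most $r^{10}$ vertices to make the sizes equal, and apply Lemma~\ref{lem:almost}(b) with $\ell=n/r^{c+1}$. This uses $O(r\log r)$ cycles and keeps the discrepancy at zero. Lemma~\ref{lem:bipabsorb}(b) now covers all remaining vertices.

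In total we have used $r^2/(1-11\eps)+O(r\log r)\le(1+12\eps)r^2$ cycles.
\end{proof}

\section{Sharpness for the number of cycles}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:trees}. Each colour partitions a set $A$ into blocks whose expected sizes grow linearly, like the weights in the examples of Aharoni, Holzman and Krivelevich~\cite{AHK} for the sharpness of Lov\'asz's theorem. As in~\cite{KLLP}, the vertices that are hard to cover correspond to rainbow matchings. The new feature is that typical blocks have large but bounded size, which lets almost perfect matchings survive the deletion of nearly half of the blocks. We use the following form of the Pippenger--Spencer theorem~\cite{PS}.

\begin{thm}[Kahn~\cite{Kah}]\label{thm:kahn}
Let $1/d,\zeta\ll\eps,1/s$. Suppose that a hypergraph has edges of size at most $s$ and maximum degree at most $d$, and that any two vertices lie in at most $\zeta d$ edges. Then its edges can be partitioned into at most $(1+\eps)d$ matchings.
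\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
The upper bound follows by applying Lemma~\ref{lem:lovasz} to the bipartite double cover of the graph. For the lower bound, fix $0<\eps<\delta/4$, and let
\[
\beta=1-\delta+4\eps<1,\quad q=\lfloor r/\beta\rfloor\ge r,\quad d=\lceil\eps q\rceil,\quad k=\lceil4/\eps^4\rceil,\quad s=\lceil4k/\eps^2\rceil.
\]
We show that $h_r(\delta)>(1/2-2\eps)rq$ for large $r$. This suffices, since $\eps$ is arbitrary and $\tc_r(\delta)\ge h_{r-2}(\delta)$ by Lemma~\ref{lem:htc}.

Let $A$ be a set of $kr$ points. For each colour $i\in[r]$, each point independently chooses a label $j\in[q]$ with probability $w_j=2j/(q(q+1))$. The \emph{block} $(i,j)$ has colour $i$ and consists of the points that chose $j$ for $i$. For a family $F\subset[r]\times[q]$ of blocks, let $w(F)=\sum_{(i,j)\in F}w_j$.

\begin{claim}\label{cl:random}
With positive probability, the following hold.
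\begin{enumerate}[\upshape(a)]
\item For every $F$ with $w(F)\ge\beta d$, all but at most $\eps|A|$ points lie in at least $(\beta-\eps)d$ blocks of $F$.
\item Any two points lie in at most $\sqrt r$ common blocks.
\item The blocks with more than $s$ points have total size at most $\eps d|A|$.
\end{enumerate}
\end{claim}

\begin{proof}
The number of blocks of $F$ that contain a given point is a sum of $r$ independent indicators with mean $w(F)$. If $w(F)\ge\beta d$, it is less than $(\beta-\eps)d$ with probability at most $e^{-\eps^2d/2}$. Different points are independent, so (a) fails with probability at most
\[
2^{rq}\,2^{|A|}\,e^{-\eps^3d|A|/2}\le2^{rq+kr}e^{-2rq}=o(1).
\]
Two points share a block of a given colour with probability $\sum_jw_j^2\le2/r$. So they share at least $\ell=\lceil\sqrt r\rceil$ blocks with probability at most $2^\ell/\ell!=o(r^{-2})$, and (b) fails with probability $o(1)$.

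Finally, the sum of $|Q|(|Q|-1)$ over all blocks $Q$ has expectation at most $2|A|^2$. So the total size in (c) has expectation at most $2|A|^2/s\le\eps d|A|/2$, and (c) fails with probability at most $1/2$.
\end{proof}

Fix such an outcome. Call a family of blocks \emph{good} if it has at most one block of each colour and covers at least $(1-\delta)|A|$ points.

\begin{claim}\label{cl:avoid}
Every family $T$ of at most $(1/2-2\eps)rq$ blocks is disjoint from some good family.
\end{claim}

\begin{proof}
Suppose that $T$ has $t_i$ blocks of colour $i$. For each $i$ with $q-t_i\ge d$, put into $F$ the $d$ blocks of colour $i$ outside $T$ that have the largest labels. These labels are at least $q-t_i-d+1$, and this quantity is at most zero for the other colours. Since $d-1\le\eps q$,
\[
w(F)\ge\frac{2d\,\big(rq-|T|-r(d-1)\big)}{q(q+1)}\ge\frac{(1+2\eps)dr}{q+1}\ge\frac{dr}q\ge\beta d.
\]

We now trim the blocks of $F$. Each point that lies in at least $(\beta-\eps)d$ of them is kept in exactly $\lceil(\beta-\eps)d\rceil\le d$ of them, and all other points are removed. We then discard the blocks that are empty or have more than $s$ points. By Claim~\ref{cl:random}(a) and (c), the remaining blocks have total size at least $(\beta-3\eps)d|A|$.

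Form a hypergraph on $A\cup[r]$ by adding to each remaining block its colour as an extra vertex. Its edges have size at most $s+1$, its maximum degree is at most $d$, and any two vertices lie in at most $\sqrt r=o(d)$ edges. By Theorem~\ref{thm:kahn}, it splits into at most $(1+\eps)d$ matchings. One of these covers at least $(\beta-3\eps)|A|/(1+\eps)\ge(1-\delta)|A|$ points, and the corresponding blocks form a good family.
\end{proof}

Let $B$ be the set of good families. Join each $x\in B$ to every point that it covers, using the colour of some block of $x$ that contains the point. Then every vertex of $B$ has at least $(1-\delta)|A|$ neighbours. For each component of colour $i$, there is a single block $(i,j)$ that contains all its points and belongs to all its families. So any $(1/2-2\eps)rq$ or fewer components determine a family $T$ as in Claim~\ref{cl:avoid}, and a good family disjoint from $T$ lies in none of them. Hence $h_r(\delta)>(1/2-2\eps)rq$.
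\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AHK} R.~Aharoni, R.~Holzman and M.~Krivelevich, \emph{On a theorem of Lov\'asz on covers in $r$-partite hypergraphs}, Combinatorica 16 (1996), 149--174.

\bibitem{ABLSS} P.~Allen, J.~B\"ottcher, R.~Lang, J.~Skokan and M.~Stein, \emph{Partitioning a 2-edge-coloured graph of minimum degree $2n/3+o(n)$ into three monochromatic cycles}, European J. Combin. 121 (2024), 103838.

\bibitem{BBGGS} J.~Balogh, J.~Bar\'at, D.~Gerbner, A.~Gy\'arf\'as and G.~N. S\'ark\"ozy, \emph{Partitioning 2-edge-colored graphs by monochromatic paths and cycles}, Combinatorica 34 (2014), 507--526.

\bibitem{BT} S.~Bessy and S.~Thomass\'e, \emph{Partitioning a graph into a cycle and an anticycle, a proof of Lehel's conjecture}, J. Combin. Theory Ser. B 100 (2010), 176--180.

\bibitem{BS} J.~A. Bondy and M.~Simonovits, \emph{Cycles of even length in graphs}, J. Combin. Theory Ser. B 16 (1974), 97--105.

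\bibitem{BKS} M.~Buci\'c, D.~Kor\'andi and B.~Sudakov, \emph{Covering graphs by monochromatic trees and Helly-type results for hypergraphs}, Combinatorica 41 (2021), 319--352.

\bibitem{DN} L.~DeBiasio and L.~Nelsen, \emph{Monochromatic cycle partitions of graphs with large minimum degree}, J. Combin. Theory Ser. B 122 (2017), 634--667.

\bibitem{DP} F.~Di Braccio and V.~Patel, \emph{Monochromatic cycle partitions of $r$-edge-coloured graphs with high minimum degree}, arXiv:2601.22117 (2026).

\bibitem{EGP} P.~Erd\H{o}s, A.~Gy\'arf\'as and L.~Pyber, \emph{Vertex coverings by monochromatic cycles and trees}, J. Combin. Theory Ser. B 51 (1991), 90--95.

\bibitem{FS} J.~Fox and B.~Sudakov, \emph{Density theorems for bipartite graphs and related Ramsey-type results}, Combinatorica 29 (2009), 153--196.

\bibitem{Gya} A.~Gy\'arf\'as, \emph{Vertex covers by monochromatic pieces: a survey of results and problems}, Discrete Math. 339 (2016), 1970--1977.

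\bibitem{GRSS} A.~Gy\'arf\'as, M.~Ruszink\'o, G.~N. S\'ark\"ozy and E.~Szemer\'edi, \emph{An improved bound for the monochromatic cycle partition number}, J. Combin. Theory Ser. B 96 (2006), 855--873.

\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{Kah} J.~Kahn, \emph{Asymptotically good list-colorings}, J. Combin. Theory Ser. A 73 (1996), 1--59.

\bibitem{KLLP} D.~Kor\'andi, R.~Lang, S.~Letzter and A.~Pokrovskiy, \emph{Minimum degree conditions for monochromatic cycle partitioning}, J. Combin. Theory Ser. B 146 (2021), 96--123.

\bibitem{Let} S.~Letzter, \emph{Monochromatic cycle partitions of 2-coloured graphs with minimum degree $3n/4$}, Electron. J. Combin. 26 (2019), P1.19.

\bibitem{LW} H.~Li and L.~Wang, \emph{Superlinear lower bounds for monochromatic path partitions}, arXiv:2608.09895 (2026).

\bibitem{Lov} L.~Lov\'asz, \emph{On minimax theorems of combinatorics} (in Hungarian), Mat. Lapok 26 (1975), 209--264.

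\bibitem{Mon} R.~Montgomery, \emph{Spanning trees in random graphs}, Adv. Math. 356 (2019), 106793.

\bibitem{Pip} N.~Pippenger, \emph{Superconcentrators}, SIAM J. Comput. 6 (1977), 298--304.

\bibitem{PS} N.~Pippenger and J.~Spencer, \emph{Asymptotic behavior of the chromatic index for hypergraphs}, J. Combin. Theory Ser. A 51 (1989), 24--42.

\bibitem{Pok14} A.~Pokrovskiy, \emph{Partitioning edge-coloured complete graphs into monochromatic cycles and paths}, J. Combin. Theory Ser. B 106 (2014), 70--97.

\bibitem{Pok23} A.~Pokrovskiy, \emph{Partitioning a graph into a cycle and a sparse graph}, arXiv:1607.03348 (2016).

\end{thebibliography}

\appendix

\section{Proofs of preliminary results}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:long} and Corollary~\ref{cor:greedy}]
The most frequent colour has a subgraph of minimum degree $d\ge\max\{1,e/(rN)\}$. The end of a longest path in this subgraph has at least $d$ neighbours on the path. This gives an edge or proper cycle with more than $d$ vertices.

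For the corollary, we remove balanced cycles one at a time. If $B'$ is the uncovered part of $B$, then the uncovered graph has at least $\beta|A||B'|$ edges and at most $2|A|$ vertices. So the next cycle can be chosen to cover at least $\beta|B'|/(4r)$ vertices of $B'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:almost}]
(a) Let $\mu=\nu/100$. Starting from $n_0=n$, define $m_j=\lfloor\mu n_j\rfloor$ and $n_{j+1}=n_j-m_j$, until first reaching $n_k\le\ell/2$. Then $k=O(\log(2n/\ell))$, and $m_j\ge\mu\ell/4$ for $j<k$. Choose disjoint sets $V_0,\dots,V_{k-1}$ with $|V_j|=m_j$ uniformly at random. As $C$ is large, \eqref{eq:azuma} and a union bound let us assume the following for all $j$ and all vertices $x$.
\begin{enumerate}[(i)]
\item The vertex $x$ has at least $(\deg(x)/n-\mu)m_j$ neighbours in $V_j$.
\item If $\deg(x)\le(1/2+\nu)n$, then $V_j\sm N(x)$ spans at least $\nu m_j^2/2=50\mu m_j^2$ edges.
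\end{enumerate}
In stage $j$ we add $O(r)$ cycles inside $V_0\cup\dots\cup V_j$, after which at most $4\mu n_{j+1}$ vertices of this set will be uncovered. At the end, at most $(1+4\mu)n_k\le\ell$ vertices of the graph remain.

Consider stage $j$, and write $m=m_j$. Let $X$ and $U$ denote the currently uncovered parts of $V_0\cup\dots\cup V_{j-1}$ and $V_j$. While $|X|>m$ and every vertex of $X$ has at least $\mu m$ neighbours in $U$, Lemma~\ref{lem:long} gives a balanced cycle between $X$ and $U$ with at least $\mu m/(2r)$ vertices, which we add. This stops after $O(r)$ cycles. If it stops because $|X|\le m$, then at most $2m\le4\mu n_{j+1}$ vertices are uncovered, as required.

Otherwise some $x\in X$ has fewer than $\mu m$ neighbours in $U$. It suffices to cover $(1+4\mu)m$ vertices in this stage, since $4\mu n_j+m-(1+4\mu)m=4\mu n_{j+1}$. Let $u=|V_j\sm U|$, so that $2u$ vertices have been covered in this stage so far. We may assume that $u<(1/2+2\mu)m$. By (i), at least $(1/2-3\mu)m$ neighbours of $x$ in $V_j$ are covered, and $\deg(x)\le(1/2+4\mu)n$. So at most $5\mu m$ vertices of $V_j\sm N(x)$ are covered, and by (ii) the set $U$ spans at least $45\mu m^2$ edges. By Lemma~\ref{lem:long}, a further $O(r)$ cycles cover at least $10\mu m$ vertices of $U$. The total is at least $(1-6\mu)m+10\mu m$, as required.

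(b) Define the sequences as before, but with $m_j=\lfloor n_j/2\rfloor$. By~\eqref{eq:azuma}, there are disjoint sets $X_0,\dots,X_{k-1}$ in one part and $Y_0,\dots,Y_{k-1}$ in the other, with $|X_j|=|Y_j|=m_j$, such that every vertex has at most $m_j/50$ non-neighbours in whichever of $X_j,Y_j$ lies opposite to it.

Suppose that, before stage $j$, at most $n_j/4$ vertices of the earlier sets are uncovered on each side. By Corollary~\ref{cor:greedy}, $O(r)$ balanced cycles through $X_j$ and $Y_j$ reduce this number to at most $m_j/10$ on each side. Then use Lemma~\ref{lem:long} to add $O(r)$ balanced cycles between $X_j$ and $Y_j$, until one of these sets has at most $m_j/10$ uncovered vertices. On that side, at most $m_j/5\le n_{j+1}/4$ vertices of the sets treated so far are uncovered. As all cycles are balanced, the same holds on the other side. At the end, at most $5n_k/4\le\ell$ vertices of each part remain.
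\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lovasz}]
We recall the standard rounding argument (see~\cite{AHK}). There are random variables $U_1,\dots,U_r$, each uniform on $[0,1]$, whose sum is always $r/2$. To see this, use pairs $(U,1-U)$ and, if $r$ is odd, one triple $(U,\{U+1/2\},1-\{2U\})$, where $\{\cdot\}$ denotes the fractional part.

Let $H$, $A$ and $B$ be as in the definition of $h_r(\delta)$. Give each component $Q$ the weight $w(Q)=|V(Q)\cap A|/|A|$. Select $Q$ if $w(Q)\ge2(1-\delta)U_i/r$, where $i$ is its colour. The components that contain a vertex of $B$ have distinct colours and total weight at least $1-\delta$, so one of them is selected. All the weights add up to at most $r$, so the expected number of selected components is at most $r^2/(2(1-\delta))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:htc}]
Let $\delta'=\delta$ for the first statement and $\delta'=(1+r^{-3})\delta$ for the second, and let $t=h_r(\delta')$. In both cases $\delta'(1-1/t)<\delta$, using in the second case that $t\le r^3$ by Lemma~\ref{lem:lovasz}. Let $H$, with parts $A$ and $B$, be a graph as in the definition of $h_r(\delta')$ in which $B$ cannot be covered by fewer than $t$ components.

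For large $s$, define $G$ on the sets $A'=A\times[t]\times[s]$ and $B'=B\times[t]$ as follows. Join $(x,j)\in B'$ to $(v,k,l)\in A'$ in colour $r+1$ if $j=k$. If $j\ne k$ and $xv\in E(H)$, join them in the colour of $xv$. Make $A'$ a clique of colour $r+2$. Each vertex of $B'$ has at most $\delta'(1-1/t)|A'|$ non-neighbours in $A'$, so $G$ has minimum degree at least $(1-\delta)|V(G)|$ for all large $s$.

Suppose that fewer than $t$ monochromatic trees cover $G$. As $G$ has no isolated vertices, so do fewer than $t$ components. There is exactly one component of colour $r+1$ for each $j\in[t]$, so for some $j$ it is not used. Then $B\times\{j\}$ is covered by components with colours in $[r]$. Projection to the first coordinate maps each of these into a component of $H$, so $B$ is covered by fewer than $t$ components, a contradiction.
\end{proof}

\end{document}
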